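\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Fact}{Fact}
\newtheorem*{Main}{Main Theorem}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\nul}{\mathrm{Nul}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Maximal metrics in genus two]{Classification of the metrics of genus two with maximal first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all metrics on a closed orientable surface of genus two which maximize the area-normalized first eigenvalue of the Laplacian. They are the double covers of the round sphere whose branch points satisfy an explicit $4\times 4$ matrix inequality in complete hyperelliptic integrals. The criterion comes from a formula for the index and nullity of an arbitrary meromorphic function on a compact Riemann surface. As an application, we show that the Bolza metric can be joined, through maximizers, to its pull-back by any diffeomorphism.
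\end{abstract}

\maketitle

\section*{Introduction}

All surfaces in this paper are closed and orientable, and metrics may have finitely many conical singularities. We write
$$
\Lambda(ds^2)=\lambda_1(ds^2)\cdot\area(ds^2),
$$
where $\lambda_1$ is the first positive eigenvalue of the Laplacian. The maximum of $\Lambda$ is $8\pi$ on the sphere (Hersch \cite{Hersch}) and $8\pi^2/\sqrt3$ on the torus (Nadirashvili \cite{Nad}), and in both cases the maximizer is essentially unique. In genus two the following is known.

\begin{Fact}
{\rm (i) (Yang--Yau \cite{YY})} Every metric on a surface of genus two satisfies $\Lambda\leq 16\pi$.\\
{\rm (ii) (Nayatani--Shoda \cite{NS})} Pull back the round metric of $S^2=\overline{\C}$ by the function $z$ to the curve $w^2=z(z^4+2\cos2\theta\cdot z^2+1)$, $0<\theta<\pi/2$. Then $\Lambda=16\pi$ exactly when $\theta_1\leq\theta\leq\pi/2-\theta_1$, where $\theta_1\approx0.65$ solves an equation in complete hyperelliptic integrals.\\
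{\rm (iii) (Ros \cite[Proposition 3]{Ros}; see also \cite{CKM})} A metric of genus two with $\Lambda=16\pi$ is a constant multiple of the pull-back of the round metric by a meromorphic function of degree two.
\end{Fact}

We call a metric of genus two \emph{maximal} if $\Lambda=16\pi$. For $\theta=\pi/4$, the curve in (ii) is the Bolza surface $B$, branched over the vertices of a regular octahedron. The maximality of its metric $ds^2_B$ had been conjectured by Jakobson, Levitin, Nadirashvili, Nigam and Polterovich \cite{JLNNP}.

By (iii), a maximal metric is described by six points of $S^2$. Up to rotations, such configurations depend on nine real parameters, and (ii) settles the question of maximality along one curve in this space. To our knowledge, the only maximal metrics known so far are those of (ii) and their small perturbations; compare the recent account in \cite{Ros2}. We settle the question for every configuration.

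Let $f(z)=\sum_{m=0}^6f_mz^m$ be a polynomial of degree five or six without multiple roots. Let $M_f$ be the compact Riemann surface $w^2=f(z)$, let $g_f(z,w)=z$, and put $ds^2_f=g_f^*ds^2_{S^2}$. This metric has area $8\pi$ and depends only on the set of six branch values of $g_f$. Consider the abelian differentials
\begin{gather*}
\omega_0=\frac{dz}{w},\qquad \omega_1=\frac{z\,dz}{w},\\
\tau_0=\left(\tfrac12f_3z+f_4z^2+\tfrac32f_5z^3+2f_6z^4\right)\frac{dz}{w},\qquad
\tau_1=\left(\tfrac12f_5z^2+f_6z^3\right)\frac{dz}{w},
\end{gather*}
which have no residues. Since the $\omega_n$ and $\overline{\omega_n}$ form a basis of $H^1(M_f,\C)$, the linear equations
\begin{equation}\label{ck}
\int_\ell\Big(\tau_m+\sum_{n=0}^1\big(c_{mn}\,\omega_n+k_{mn}\,\overline{\omega_n}\big)\Big)=0,
\qquad \forall\ell\in H_1(M_f,\mathbb{Z}),\quad m=0,1,
\end{equation}
determine $2\times2$ matrices $(c_{mn})$ and $(k_{mn})$ in terms of periods. We shall see that the first is symmetric and the second is positive definite Hermitian. Set
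\begin{align*}
F&=\begin{pmatrix}
f_0&f_1/2&c_{00}&c_{01}\\
f_1/2&f_2-2c_{00}&f_3/2-c_{01}&c_{11}\\
c_{00}&f_3/2-c_{01}&f_4-2c_{11}&f_5/2\\
c_{01}&c_{11}&f_5/2&f_6
\end{pmatrix},\\
H&=\begin{pmatrix}
k_{00}&k_{01}&0&0\\
k_{10}&2k_{00}+k_{11}&2k_{01}&0\\
0&2k_{10}&k_{00}+2k_{11}&k_{01}\\
0&0&k_{10}&k_{11}
\end{pmatrix}.
\end{align*}
The matrix $H$ is positive definite. Let $s_1\geq s_2\geq s_3\geq s_4$ be the singular values of the symmetric matrix $H^{-1/2}F\,\overline{H}{}^{-1/2}$.

\begin{Main}
{\rm (i)} The metric $ds^2_f$ has exactly $\#\{m\mid s_m>1\}$ eigenvalues in the interval $(0,2)$, and its eigenvalue $2$ has multiplicity $3+\#\{m\mid s_m=1\}$.\\
{\rm (ii)} A metric on a surface of genus two is maximal if and only if, up to scaling, it is isometric to some $ds^2_f$ with $s_1\leq1$, that is, with
$$
H-F\,\overline{H}{}^{-1}\,\overline{F}\ \geq\ 0 .
$$
{\rm (iii)} The configurations of six distinct points of $S^2$ which give maximal metrics form a compact set $\U$. The interior of $\U$ contains the regular octahedron, and also the set of roots of $(z^3-a)(z^3-a^{-1})$ for every $a\in\C$ with $|a|=1/10$.\\
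{\rm (iv)} For every diffeomorphism $\psi$ of $B$, there is a continuous path of maximal metrics from $ds^2_B$ to $\psi^*ds^2_B$.
\end{Main}

The configurations with $|a|=1/10$ consist of two equilateral triangles, at latitudes of about $\pm40^\circ$, turned against each other through an \emph{arbitrary} angle. They include a right triangular prism. By (iv), the conformal classes of maximal metrics do not form disjoint islands around the Bolza points of Teichm\"uller space: one connected set of them contains all the Bolza points. We do not decide whether $\U$ itself is connected.

Part (i) is a special case of Theorem \ref{general}, which holds in every genus and degree and is stated in \S1. In \S2 we deduce the Main Theorem from it and from two lemmas. Theorem \ref{general} is proved in \S3, and the two lemmas in \S4 and Appendix A. Our proofs do not use Fact (ii); in Appendix B we recover the equation for $\theta_1$ from our criterion.

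\section{Index and nullity of a meromorphic function}

Let $M$ be a compact Riemann surface of genus $\gamma$, and $g$ a meromorphic function on $M$ of degree $d\geq1$. Regarded as a map into $S^2\subset\R^3$, it is
$$
N=\frac{1}{1+|g|^2}\left(2\Re g,\ 2\Im g,\ |g|^2-1\right).
$$
The \emph{index} $\ind(g)$ and the \emph{nullity} $\nul(g)$ are those of the conformally invariant quadratic form
$$
Q(u)=\int_M\left(|du|^2-|dN|^2u^2\right)da,\qquad u\in C^\infty(M,\R).
$$
Thus $\ind(g)$ counts the eigenvalues of $g^*ds^2_{S^2}$ in $[0,2)$, and $\nul(g)$ is the multiplicity of the eigenvalue $2$. The three components of $N$ lie in the null space of $Q$. Hence $\lambda_1(g^*ds^2_{S^2})=2$ if and only if $\ind(g)=1$.

Fischer-Colbrie \cite{FC} showed that the Morse index of a complete minimal surface of finite total curvature in $\R^3$ is the index of its Gauss map, and asked for an explicit relation between the index and the geometry of that map. Ejiri--Kotani \cite{EK} and Montiel--Ros \cite{MR} described the \emph{nullity} by a period problem. The index is then usually found by deforming $g$ and following the eigenvalues which cross $2$. This is the method of \cite{NS}; see \cite{TGM} for a recent use of it. For triply periodic minimal surfaces, an algorithm of Ejiri expresses the index itself through period matrices (see Ejiri--Shoda \cite{ES}). This is the closest precedent we know for the theorem below.

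We need two classical kernels \cite{SS,Fay}. Let $\varphi_1,\dots,\varphi_\gamma$ be holomorphic one-forms with $i\int_M\varphi_m\wedge\overline{\varphi_n}=\delta_{mn}$. We normalize the \emph{Bergman kernel} as
$$
K(p,q)=2\pi\sum_{m}\varphi_m(p)\,\overline{\varphi_m(q)} .
$$
The \emph{Schiffer kernel} $L(p,q)$ is the unique symmetric meromorphic bidifferential which is holomorphic off the diagonal, equals $(\zeta-\zeta')^{-2}d\zeta\,d\zeta'$ up to holomorphic terms near the diagonal, and satisfies
\begin{equation}\label{schiffer}
\int_\ell\big(L(p,\cdot)+K(p,\cdot)\big)=0,\qquad\forall \ell\in H_1(M,\mathbb{Z}).
\end{equation}
Both kernels are invariant under automorphisms of $M$.

Let $P$ be the polar divisor of $g$, and $V$ the space of meromorphic one-forms with poles bounded by $2P$. By the Riemann--Roch theorem, $V$ has dimension $h=2d+\gamma-1$. Fix a basis $\eta_1,\dots,\eta_h$. The factor $(g(p)-g(q))^2$ cancels the pole of $L$, so we can write
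\begin{align}
(g(p)-g(q))^2\,L(p,q)&=\sum_{m,n}\mathcal{F}_{mn}\,\eta_m(p)\,\eta_n(q),\label{defF}\\
(1+g(p)\overline{g(q)})^2\,K(p,q)&=\sum_{m,n}\mathcal{H}_{mn}\,\eta_m(p)\,\overline{\eta_n(q)},\label{defH}
\end{align}
with $\mathcal{F}$ symmetric and $\mathcal{H}$ positive semidefinite Hermitian.

\begin{Theorem}\label{general}
Consider the real quadratic form
$$
q_g(x)={}^tx\,\mathcal{H}\,\overline{x}+\Re\left({}^tx\,\mathcal{F}\,x\right),\qquad x\in\C^h=\R^{2h}.
$$
Then $\ind(g)$ is the index of $q_g$, and $\nul(g)-3$ is the nullity of $q_g$.
\end{Theorem}

We note a consequence which will not be needed later; compare the index bounds of Ejiri--Micallef \cite{EM}.

\begin{Corollary}
We have $\ind(g)+\frac12(\nul(g)-3)\leq2d+\gamma-1$. If $\gamma=0$ and $g=g_1/g_2$ with coprime polynomials $g_1,g_2$, then $\ind(g)$ is the rank of the coefficient matrix of the polynomial
$$
\left(\frac{g_1(z)g_2(t)-g_1(t)g_2(z)}{z-t}\right)^2 .
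$$
\end{Corollary}

\begin{proof}
Since $q_g(x)+q_g(ix)\geq0$, multiplication by $i$ takes a negative definite subspace to a positive definite one. Hence twice the index of $q_g$, plus its nullity, is at most $2h$. If $\gamma=0$, then $K=0$ and $L=(z-t)^{-2}dz\,dt$. The index of $q_g$ is then the rank of $\mathcal{F}$, and we use the basis $z^mdz/g_2^2$, $0\leq m\leq 2d-2$, of $V$.
\end{proof}

\section{Proof of the Main Theorem}

We first compute the kernels of $M_f$. The expression for $L$ below, the differentials $\tau_m$ and the shape of the matrix $F$ go back to Klein and Baker \cite{Baker}. Rows and columns of $F$ and $H$ are numbered from $0$ to $3$, and we put $F(z,t)=\sum F_{mn}z^mt^n$.

\begin{Lemma}\label{kernels}
The matrix $(c_{mn})$ is symmetric, $(k_{mn})$ is positive definite Hermitian, and for $p=(z,w)$, $q=(t,v)$ we have
$$
L(p,q)=\frac{F(z,t)+wv}{2(z-t)^2}\,\frac{dz\,dt}{wv},\qquad
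K(p,q)=\frac12\sum_{m,n=0}^1k_{mn}\,\omega_m(p)\,\overline{\omega_n(q)} .
$$
\end{Lemma}

\begin{proof}
For $g=g_f$, the forms $z^mdz/w$ $(0\leq m\leq3)$ and $dz$ are a basis of $V$. The first four are odd under the hyperelliptic involution $j$, and the last is even. Since $L$ is invariant under $j\times j$,
$$
2(z-t)^2L(p,q)=\widetilde F(z,t)\,\frac{dz\,dt}{wv}+e\,dz\,dt
$$
with a constant $e$ and a symmetric polynomial $\widetilde F$ of degree at most three in each variable. Setting $q=p$ and $q=j(p)$ gives $\widetilde F(z,z)/f(z)+e=2$ and $-\widetilde F(z,z)/f(z)+e=0$. So $e=1$ and $\widetilde F(z,z)=f(z)$. The latter says that the coefficient matrix of $\widetilde F$ has the form displayed in the introduction, with some symmetric matrix $\tilde c$ in place of $c$. Also, $K$ has the stated form with some positive definite Hermitian matrix $\tilde k$ in place of $k$.

Write $\widetilde F(z,t)=\sum_n\widetilde F_n(z)t^n$. By symmetry, $\partial_t\widetilde F=f'(z)/2$ at $t=z$. Taylor's formula in $t$ therefore gives
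\begin{align*}
L(p,q)-d_p\Big(\frac{w+v}{2(t-z)}\Big)\frac{dt}{v}
&=\frac{\widetilde F(z,t)-f(z)-\frac12f'(z)(t-z)}{2(t-z)^2}\,\frac{dz\,dt}{wv}\\
&=\frac12\Big(\widetilde F_2(z)+(t+2z)\widetilde F_3(z)\Big)\frac{dz\,dt}{wv}\\
&=\frac12\sum_{m}\Big(\tau_m+\sum_n\tilde c_{mn}\omega_n\Big)(p)\;\omega_m(q).
\end{align*}
By \eqref{schiffer}, with the roles of $p$ and $q$ exchanged, the pair $(\tilde c,\tilde k)$ solves \eqref{ck}. Hence $\tilde c=c$ and $\tilde k=k$.
\end{proof}

\begin{proof}[Proof of {\rm (i)}]
We have $(1+z\bar t)^2\sum k_{mn}z^m\bar t^{\,n}=\sum H_{mn}z^m\bar t^{\,n}$. Equivalently, ${}^txH\overline{x}$ is the sum of the values of the Hermitian form $k$ at $(x_0,x_1)$, $\sqrt2(x_1,x_2)$ and $(x_2,x_3)$, so $H$ is positive definite. In the above basis of $V$, Lemma \ref{kernels} gives
$$
2q_{g_f}(x,x_4)={}^txH\overline{x}+\Re({}^txFx)+\Re(x_4^2),\qquad x\in\C^4,\ x_4\in\C .
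$$
The last term has index one and nullity zero. The substitution $x=\overline{H}{}^{-1/2}y$ turns the other two into $|y|^2+\Re({}^tyTy)$, where $T=H^{-1/2}F\,\overline{H}{}^{-1/2}$. By Takagi's factorization of a complex symmetric matrix, a unitary change of $y$ brings this to
$$
\sum_{m=1}^4\left((1+s_m)(\Re y_m)^2+(1-s_m)(\Im y_m)^2\right).
$$
Theorem \ref{general} now gives
$$
\ind(g_f)=1+\#\{m\mid s_m>1\},\qquad \nul(g_f)=3+\#\{m\mid s_m=1\}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
By Fact (iii), a maximal metric is isometric to a multiple of some $ds^2_f$. Since $ds^2_f$ has area $8\pi$, it is maximal exactly when $\lambda_1=2$, and by (i) this means $s_1\leq1$. Finally, $s_1\leq 1$ is equivalent to $T\overline{T}\leq I$, which is the stated matrix inequality.
\end{proof}

For $0<|a|<1$, let $Z_a\subset S^2$ be the set of roots of $(z^3-a)(z^3-a^{-1})$. It consists of an inner triangle $z^3=a$ and an outer triangle $z^3=a^{-1}$. For $a_0=i(2-\sqrt3)^{3/2}=0.1387\ldots i$, the two triangles are antipodal and lie at heights $\mp1/\sqrt3$. Thus $O=Z_{a_0}$ is a regular octahedron. The following lemma is proved in \S4.

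\begin{Lemma}\label{triangles}
Let $f=(z^3-a)(z^3-a^{-1})$. Suppose that $|a|=0.1$, or that $a$ is purely imaginary and $0.1\leq|a|\leq0.14$. Then $s_1<1$.
\end{Lemma}

\begin{proof}[Proof of {\rm (iii)}]
Periods, and hence $s_1$, depend continuously on $f$. So the assertion about the interior follows from Lemma \ref{triangles}, and $\U$ is closed in the space of configurations of six distinct points.

It remains to exclude a sequence $Z^{(n)}\in\U$ whose six points converge to limits that are not all distinct. Let $Z$ be the set of those limits which attract an odd number of points. It has $0$, $2$ or $4$ elements. The double cover of $S^2$ branched over $Z$ has area $8\pi$, and is a pair of spheres, a sphere or a torus. It carries an eigenfunction which is odd under the covering involution and has eigenvalue less than $2$. This is clear in the first case. In the other two, $\lambda_1<2$ by \cite{Hersch,Nad}, and the even eigenfunctions come from $S^2$.

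Points have zero capacity, so there is an odd function $u$ with $Q(u)<0$ which vanishes over small discs around all the limits. Outside these discs, the covers branched over $Z$ and over $Z^{(n)}$ agree for large $n$. Then $u$ is a test function with mean zero on the latter cover, which therefore has $\lambda_1<2$. This is a contradiction.
\end{proof}

Let $\Mod(S^2,O)$ be the group of orientation-preserving mapping classes of $S^2$ which preserve the set $O$. For a face $\Delta$ of the octahedron, let $t_\Delta$ be the class which turns $\Delta$ through the angle $2\pi/3$ and is supported in the open hemisphere centered on $\Delta$. The following lemma is proved in Appendix A.

\begin{Lemma}\label{generation}
The classes $t_\Delta$ and the rotations of the octahedron generate $\Mod(S^2,O)$.
\end{Lemma}

\begin{proof}[Proof of {\rm (iv)}]
Let $g_B\colon B\to S^2$ be the double cover branched over $O$. Consider isotopies $\phi_t$, $0\leq t\leq1$, of $S^2$ such that $\phi_0=\mathrm{id}$, $\phi_1(O)=O$ and $\phi_t(O)\in\U$ for all $t$. The classes of the maps $\phi_1$ form a subgroup $\Gamma$ of $\Mod(S^2,O)$. Since $\U$ is invariant under $SO(3)$, this subgroup contains the rotations of the octahedron.

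Let $a$ move from $a_0$ along the imaginary axis to $i/10$, then along a half circle $|a|=1/10$ to $-i/10$, and then along the axis to $-a_0$. By Lemma \ref{triangles}, $Z_a$ stays in $\U$. The inner triangle turns through $\pi/3$ and the outer one through $-\pi/3$. Compose with the rotations about the polar axis which keep the longitudes of the outer triangle fixed. We obtain a loop in $\U$, based at $O$, which represents $t_\Delta$ for the inner face $\Delta$. Conjugating by rotations gives all the other $t_\Delta$. So $\Gamma=\Mod(S^2,O)$ by Lemma \ref{generation}.

Now let $\psi$ be given. Since $ds^2_B$ has an orientation-reversing isometry, we may assume that $\psi$ preserves orientation. By the theorem of Birman and Hilden (see \cite[\S9.4]{FM}), every mapping class of $B$ is represented by a lift of an element of $\Mod(S^2,O)$. Hence $\psi$ is isotopic to a lift $\tilde\phi$ of $\phi_1$, for an isotopy $\phi_t$ as above. We may take $\phi_t$ smooth and isometric near each point of $O$.

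The metric $(\phi_t\circ g_B)^*ds^2_{S^2}$ is isometric to the double cover branched over $\phi_t(O)$, and so it is maximal. These metrics join $ds^2_B$ to $\tilde\phi^*ds^2_B$. An isotopy from $\tilde\phi$ to $\psi$ completes the path.
\end{proof}

\section{Proof of Theorem \ref{general}}

The idea is to rewrite $Q$ as a form on $\R^3$-valued functions and then pass to a dual form, which turns out to depend only on a Dolbeault cohomology class.

A dot denotes the complex bilinear product on $\C^3$. For $\C^3$-valued one-forms we use the inner product $\langle\alpha,\alpha'\rangle=\int_M\alpha\wedge*\overline{\alpha'}$, in which the dot product of the values is understood. By Stokes' theorem, every smooth $\Phi\colon M\to\C^3$ satisfies
\begin{equation}\label{stokes}
\|\db\Phi\|^2=\|\db\,\overline{\Phi}\|^2=\tfrac12\|d\Phi\|^2 .
\end{equation}
Put $\xi=(1-g^2,\ i(1+g^2),\ 2g)$. Direct computation gives
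\begin{gather}
\xi\cdot N=0,\qquad \db N=\frac{\xi\,d\overline{g}}{(1+|g|^2)^2},\label{xi1}\\
\xi(p)\cdot\xi(q)=-2(g(p)-g(q))^2,\qquad \xi(p)\cdot\overline{\xi(q)}=2(1+g(p)\overline{g(q)})^2.\label{xi2}
\end{gather}
Let $\E\subset M\times\C^3$ be the holomorphic line bundle spanned by $\xi$, and by $\xi/g^2$ near the poles of $g$. Then $\E\cong\mathcal{O}(-2P)$, and $\C^3=\C N\oplus\E\oplus\overline{\E}$ is an orthogonal splitting at each point. Let $\pr$ be the orthogonal projection onto $\E$.

The next identity is a relative of the comparison between the second variations of area and energy due to Ejiri--Micallef \cite{EM}; see \cite{SeSh} for surfaces of constant mean curvature.

\begin{Lemma}\label{identity}
For every smooth $X\colon M\to\R^3$,
$$
Q(X\cdot N)=\|dX\|^2-4\,\|\pr\db X\|^2 .
$$
\end{Lemma}

\begin{proof}
Write $X=uN+Y+\overline{Y}$, where $u=X\cdot N$ and $Y$ is a section of $\E$. The forms $\db N$ and $\db Y$ take values in $\E$. The form $\db\,\overline{Y}$ takes values in $\E^\perp$, because $\xi\cdot\xi=\xi\cdot d\xi=0$. Hence the components of $\db X$ in $\E$ and in $\E^\perp$ are
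$$
\alpha_1=u\,\db N+\db Y,\qquad \alpha_2=N\,\db u+\db\,\overline{Y}.
$$
For $\Phi=uN+Y$ we have the orthogonal decompositions $\db\Phi=\alpha_1+N\db u$ and $\db\,\overline{\Phi}=u\,\db N+\alpha_2$. By \eqref{stokes},
$$
\|\alpha_1\|^2+\|\db u\|^2=\|u\,\db N\|^2+\|\alpha_2\|^2 .
$$
Therefore
$$
\|dX\|^2-4\|\alpha_1\|^2=2\|\alpha_2\|^2-2\|\alpha_1\|^2=2\|\db u\|^2-2\|u\,\db N\|^2=Q(u).\qedhere
$$
\end{proof}

Let $\mathcal{X}=C^\infty(M,\R^3)/\R^3$. The form $\widetilde Q(X)=Q(X\cdot N)$ is well defined on $\mathcal{X}$. The map $X\mapsto X\cdot N$ sends $\mathcal{X}$ onto the quotient of $C^\infty(M,\R)$ by the three components of $N$. Its kernel $\mathcal{T}$ consists of the classes of the maps $Y+\overline{Y}$ with $Y\in C^\infty(\E)$. Writing $\rad$ for the radical of a quadratic form, we conclude that
\begin{equation}\label{step1}
\text{$\widetilde Q$ has index $\ind(g)$},\qquad \dim(\rad\widetilde Q/\mathcal{T})=\nul(g)-3 .
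\end{equation}

Next, let $\mathcal{A}$ be the space of smooth $(0,1)$-forms with values in $\E$, regarded as a real vector space. Let $\Pi$ be the Hodge projection of $\C^3$-valued one-forms onto exact forms, and define
$$
R(\alpha)=\|\alpha\|^2-\|\Pi(\alpha+\overline{\alpha})\|^2,\qquad\alpha\in\mathcal{A}.
$$
For $(X,\alpha)\in\mathcal{X}\oplus\mathcal{A}$ we have
\begin{equation}\label{dual}
\widetilde Q(X)+\|\alpha-2\pr\db X\|^2=R(\alpha)+\|dX-\Pi(\alpha+\overline{\alpha})\|^2 .
\end{equation}
Indeed, by Lemma \ref{identity}, both sides equal $\|dX\|^2-2\langle dX,\alpha+\overline{\alpha}\rangle+\|\alpha\|^2$.

After a triangular change of variables, the left side of \eqref{dual} is the direct sum of $\widetilde Q$ and a positive definite form. Likewise, the right side is the direct sum of $R$ and a positive definite form. Hence $\widetilde Q$ and $R$ have the same index, and $X\mapsto2\pr\db X$ is an isomorphism from $\rad\widetilde Q$ onto $\rad R$. This isomorphism takes $Y+\overline{Y}$ to $2\db Y$, so it maps $\mathcal{T}$ onto $\db C^\infty(\E)$. Thus $R$ descends to
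$$
H^1(M,\E)=\mathcal{A}/\db C^\infty(\E),
$$
and by \eqref{step1} the induced form has index $\ind(g)$ and nullity $\nul(g)-3$.

It remains to compute this form. Write $\alpha=\xi\beta$, where $\beta$ is a scalar $(0,1)$-form such that $\beta$ and $g^2\beta$ are smooth. By Serre duality, the numbers
$$
x_m=\int_M\eta_m\wedge\beta,\qquad 1\leq m\leq h,
$$
identify $H^1(M,\E)$ with $\C^h$. Take the Hodge decomposition $\alpha=\db\Phi+\alpha_0$, where $\Phi\colon M\to\C^3$ is smooth and $\alpha_0$ is antiholomorphic. Then $\Pi\alpha=\frac12d\Phi$. Since $d\Phi\wedge*d\Phi=2i\,\partial\Phi\wedge\db\Phi$, we find
$$
\|\Pi(\alpha+\overline{\alpha})\|^2=\tfrac14\|d\Phi+d\overline{\Phi}\|^2=\|\db\Phi\|^2+\Re\Big(i\int_M\partial\Phi\wedge\db\Phi\Big).
$$
Moreover $\int_M\partial\Phi\wedge\alpha_0=\int_Md\Phi\wedge\alpha_0=0$. Therefore
\begin{equation}\label{R}
R(\alpha)=\|\alpha_0\|^2-\Re\Big(i\int_M\partial\Phi\wedge\alpha\Big).
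\end{equation}
For the first term, \eqref{xi2} and \eqref{defH} give
\begin{equation}\label{R1}
\|\alpha_0\|^2=\sum_m\Big|\int_M\xi\,\varphi_m\wedge\beta\Big|^2=\frac1\pi\,{}^tx\,\mathcal{H}\,\overline{x}.
\end{equation}

For the second term, fix $p$ and apply Stokes' theorem outside a shrinking coordinate disc centered at $p$. This gives
$$
\mathrm{p.v.}\int_ML(p,\cdot)\wedge\db\Phi=2\pi i\,\partial\Phi(p).
$$
By \eqref{schiffer}, $L(p,\cdot)+K(p,\cdot)$ is the differential of a function which is smooth except for a simple pole at $p$. Also $K(p,\cdot)\wedge\alpha_0=0$. So the same argument gives $\mathrm{p.v.}\int_ML(p,\cdot)\wedge\alpha_0=0$, the boundary term vanishing because $\int_{|\zeta|=\epsilon}d\overline{\zeta}/\zeta=0$. Hence
$$
2\pi i\,\partial\Phi(p)=\mathrm{p.v.}\int_ML(p,\cdot)\wedge\xi\beta .
$$
Take the dot product with $\xi(p)$, which removes the singularity. By \eqref{xi2} and \eqref{defF},
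$$
2\pi i\;\xi\cdot\partial\Phi=-2\sum_{m,n}\mathcal{F}_{mn}\,x_n\,\eta_m,
\qquad\text{so}\qquad
i\int_M\partial\Phi\wedge\alpha=-\frac1\pi\,{}^tx\,\mathcal{F}\,x .
$$
Together with \eqref{R} and \eqref{R1}, this shows that $R(\alpha)=q_g(x)/\pi$. Theorem \ref{general} is proved. \qed

\section{Proof of Lemma \ref{triangles}}

Let $f=(z^3-a)(z^3-a^{-1})$, so that $f_0=f_6=1$, $f_3=-(a+a^{-1})$, and the other coefficients vanish. By Lemma \ref{kernels}, invariance of the kernels under $(z,w)\mapsto(e^{2\pi i/3}z,w)$ gives $c_{00}=c_{11}=k_{01}=0$. Invariance under $(z,w)\mapsto(1/z,w/z^3)$ gives $k_{00}=k_{11}$. Put $c=c_{01}$ and $\kappa=k_{00}$. Then $H=\kappa\,\mathrm{diag}(1,3,3,1)$, and the four singular values are
\begin{equation}\label{sv}
\frac{|1+c|}{\kappa},\qquad\frac{|1-c|}{\kappa},\qquad s'=\frac{|f_3/2-c|}{3\kappa}\quad\text{(twice)}.
\end{equation}

We first determine $c$ and $\kappa$. Choose $\rho$ with $\rho^3=a$, and put $r=|\rho|^2=|a|^{2/3}$. Let $\ell$ be the closed curve which runs along the segments from $\rho$ to $0$ to $e^{2\pi i/3}\rho$ on the sheet where $w(0)=1$, and returns on the other sheet. Then
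$$
\int_\ell\frac{z^ndz}{w}=2\big(e^{2\pi i(n+1)/3}-1\big)\rho^{n+1}J_n,\qquad
J_n=J_n(a)=\int_0^1\frac{t^n\,dt}{\sqrt{(1-t^3)(1-a^2t^3)}} .
$$
For this curve, the equations \eqref{ck} with $m=1$ and $m=0$ become
\begin{align}
a^2J_3+ac\,J_0+\kappa r^2\,\overline{J_1}&=0,\label{p1}\\
\Big(ac-\frac{1+a^2}{2}\Big)J_1+2a^2J_4+\kappa r\,\overline{J_0}&=0.\label{p0}
\end{align}
Eliminating $c$, we get
$$
\kappa r\left(|J_0|^2-r|J_1|^2\right)=\frac{1+a^2}{2}J_0J_1-2a^2J_0J_4+a^2J_1J_3 .
$$
The left side is real and the right side is holomorphic in $|a|<1$. So both equal the constant $J_0(0)J_1(0)/2$. Introduce
\begin{gather*}
\nu=\frac{J_1(0)}{J_0(0)}=\frac{\Gamma(2/3)\Gamma(5/6)}{\Gamma(1/3)\Gamma(7/6)}=0.61502\ldots,\qquad y=\nu\,|a|^{1/3},\\
j_n=\frac{J_n(a)}{J_n(0)},\qquad \mu=\frac{J_3}{J_0}=\frac25\,\frac{j_3}{j_0},\qquad b=|j_0|^2-y^2|j_1|^2 .
\end{gather*}
The last identity and \eqref{p1} give
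\begin{gather}
\frac1\kappa=\frac{2rb}{\nu},\qquad \frac{|c|}{\kappa}\leq\frac{|a\mu|}{\kappa}+y\,\Big|\frac{j_1}{j_0}\Big|,\label{e1}\\
s'=\frac1{3y}\,\Big|\,b\,\big(1+a^2(1-2\mu)\big)-y^2\,\frac{\overline{j_1}}{j_0}\Big| .\label{e2}
\end{gather}

Now assume $0.1\leq|a|\leq0.14$. Then
$$
\varepsilon:=|a|^2<0.02,\qquad r<0.27,\qquad 0.2854<y<0.32 .
$$
The number $j_n$ is the mean of $(1-a^2t^3)^{-1/2}$ with respect to the weight $t^n(1-t^3)^{-1/2}$ on $[0,1]$. The mean of $t^3$ for this weight is $(2n+2)/(2n+5)$. Since $|(1-x)^{-1/2}-1|\leq0.51|x|$ for complex $|x|\leq0.02$, we obtain
$$
|j_0-1|\leq0.204\,\varepsilon,\qquad|j_1-1|\leq0.292\,\varepsilon,\qquad|j_3-1|\leq0.371\,\varepsilon .
$$
It follows that
$$
\Big|\frac{\overline{j_1}}{j_0}-1\Big|\leq0.5\,\varepsilon,\qquad\Big|\mu-\frac25\Big|\leq0.005,\qquad|b-(1-y^2)|\leq0.47\,\varepsilon ,
$$
and in particular $0<b<0.928$. The expression inside the absolute value in \eqref{e2} differs from $1-2y^2$ by at most $(0.47+0.21+0.052)\varepsilon<0.015$. Hence
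$$
s'<\frac{1.015-2y^2}{3y}<\frac{0.8521}{0.8562}<1 .
$$

It remains to bound the first two numbers in \eqref{sv}. If $|a|=0.1$, then $r<0.2155$ and $y<0.2856$. So \eqref{e1} gives $1/\kappa<0.651$ and $|c|/\kappa<0.315$, and therefore $|1\pm c|/\kappa<0.966$.

If $a$ is purely imaginary, then the $J_n$ are real, and $c$ is purely imaginary by \eqref{p1}. In this case \eqref{e1} gives $1/\kappa<0.82$ and $|c|/\kappa<0.37$. Therefore $|1\pm c|^2/\kappa^2<0.82^2+0.37^2<1$. \qed

\section*{Appendix A}

Here we prove Lemma \ref{generation}. Let $G$ be the subgroup generated by the $t_\Delta$ and the rotations. For an edge $e$ of the octahedron, let $\sigma_e$ be the positive half twist along $e$. The half twists along a path of five edges through all six vertices generate $\Mod(S^2,O)$ \cite{FM}. If $e_1,e_2,e_3$ are the edges of a face $\Delta$ in cyclic order, then the standard relations in the braid group on three strands read
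$$
t_\Delta=\sigma_{e_1}\sigma_{e_2}=\sigma_{e_2}\sigma_{e_3}=\sigma_{e_3}\sigma_{e_1},\qquad
t_\Delta\,\sigma_{e_1}t_\Delta^{-1}=\sigma_{e_2}.
$$
The sense of the cyclic order depends on conventions, but it is the same for all faces.

Let the edge $e=\{v_2,v_3\}$ lie in the faces $\Delta=\{v_1,v_2,v_3\}$ and $\Delta'=\{-v_1,v_2,v_3\}$. These faces induce opposite orientations on $e$. So, after exchanging $v_2$ and $v_3$ if necessary, the successors of $e$ in $\Delta$ and $\Delta'$ are $x=\{v_1,v_2\}$ and $x'=\{-v_1,v_3\}$. Then
$$
u=t_\Delta^{-1}t_{\Delta'}=\sigma_x^{-1}\sigma_{x'}\in G .
$$
Let $\Delta''=\{v_1,v_2,-v_3\}$, and write $t=t_{\Delta''}=\sigma_x\sigma_{x''}$, where $x''$ is the successor of $x$ in $\Delta''$. The edge $x'$ belongs to the face opposite to $\Delta''$, so $t$ commutes with $\sigma_{x'}$. Hence $tut^{-1}=\sigma_{x''}^{-1}\sigma_{x'}$, and
$$
t\,(tut^{-1})\,u^{-1}=\sigma_x^2\in G .
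$$

The rotations are transitive on edges, so $\sigma_eG=\sigma_e^{-1}G$ for every edge $e$. For consecutive edges $e_1,e_2$ of a face we also have $\sigma_{e_2}G=\sigma_{e_1}^{-1}G$. Thus all the cosets $\sigma_e^{\pm1}G$ coincide, and $G$ contains every word of even length in the half twists. A quarter turn of the octahedron permutes the vertices by a $4$-cycle, so it is a word of odd length, and it lies in $G$. Therefore $G=\Mod(S^2,O)$. \qed

\section*{Appendix B}

We compare our criterion with the result of Nayatani and Shoda. Let $f=z(z^4+2\cos2\theta\cdot z^2+1)$. The automorphisms $(z,w)\mapsto(-z,iw)$ and $(z,w)\mapsto(1/z,w/z^3)$ give $c_{00}=c_{11}=k_{01}=0$ and $k_{00}=k_{11}$. Put $c=c_{01}$ and $\kappa=k_{00}$. The singular values are the absolute values of the eigenvalues of
\begin{equation}\label{twobytwo}
\frac1\kappa\begin{pmatrix}c&1/\sqrt{12}\\1/\sqrt{12}&(\cos2\theta-c)/3\end{pmatrix},
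\end{equation}
each taken twice. With $p_\pm(t)=t(t^4\pm2\cos2\theta\cdot t^2+1)$, set
$$
A_\pm=\int_0^\infty\frac{dt}{p_\pm(t)^{1/2}},\qquad
C_\pm=\int_0^\infty\frac{t^3\,dt}{p_\pm(t)^{3/2}},\qquad
u_\pm=\frac{C_\pm}{A_\pm}\sin^22\theta .
$$
Apply \eqref{ck} with $m=1$ to the closed curves lying over the positive real axis and the positive imaginary axis. The periods computed in \cite[\S3]{NS} give
$$
c\pm\kappa=\tfrac12\cos2\theta\pm2u_\pm .
$$
So the matrix \eqref{twobytwo} has the eigenvalue $1$ exactly when
$$
(\cos2\theta-4u_-)(\cos2\theta-8u_+-4u_-)=1 .
$$
After clearing denominators, this becomes
$$
A_+(A_-^2+16C_-^2\sin^22\theta)+8(A_+C_-+A_-C_+)(A_-\cos2\theta-4C_-\sin^22\theta)=0,
$$
which is the equation defining $\theta_1$ in \cite{NS}. The eigenvalue $-1$ corresponds in the same way to $\pi/2-\theta_1$.

For the Bolza surface we have $c=0$ and $\kappa=2C_+/A_+$, and $A_+$, $C_+$ are beta integrals. We find
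$$
s_1=s_2=s_3=s_4=\frac{\Gamma(1/8)\,\Gamma(3/8)}{8\sqrt3\;\Gamma(5/8)\,\Gamma(7/8)}=0.8245\ldots .
$$
The conjecture of \cite{JLNNP} is thus equivalent to the statement that this number is at most one.

\end{document}
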